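\documentclass{amsart}

\usepackage[mathcal]{euscript}
\usepackage{amssymb, amsfonts}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\pro}{\textup{pro-}}
\newcommand{\map}{\rightarrow}
\newcommand{\dfn}{\textbf}

\begin{document}

\title{Shape Equivalences Are Strict up to Nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55P55, 55P57, 55N25, 55U35}
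\keywords{Pro-homotopy theory, strict weak equivalences, strong shape,
nilpotence}

\begin{abstract}
Edwards and Hastings asked whether a map of pro-spaces that is invertible
in the pro-homotopy category must be a strict weak equivalence.  For
systems of finite complexes, this asks whether shape equivalences of
compact spaces are strong shape equivalences.  With no hypothesis on
dimension, connectivity, or fundamental group, we show that the
obstruction is nilpotent under joins, that it vanishes after
rationalization, and that it vanishes in every twisted $E(n)$-local
cohomology theory.  Without finiteness the answer to the question is no,
even for pointed towers of simply connected rational spaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sctn:intro}

A pro-space is a cofiltered diagram in the category $\Spc$ of spaces.
One can pass to homotopy either after or before forming such diagrams,
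and the two outcomes are related by a functor
\[
\Ho(\pro \Spc) \map \pro \Ho(\Spc).
\]
The target is the setting of \cite{AM} and of shape theory \cite{MS}.  The
source is the homotopy category of the strict model structure
\cite{EH} \cite{strict}, which is the setting of strong shape theory
\cite{Mardesic} and of proper homotopy theory at infinity.  We call a map
of pro-spaces a {\em shape equivalence} if it becomes invertible in the
target.

Edwards and Hastings \cite{EH} asked whether every shape equivalence is a
strict weak equivalence.  Two cases have geometric meaning.  For systems
of finite complexes, the question is whether a shape equivalence of
compact spaces is a strong shape equivalence \cite{DS}.  For ends of
locally finite complexes, it underlies the question of Chapman and
Siebenmann \cite{CS} whether a weak proper homotopy equivalence is a proper
homotopy equivalence.

A single coherence condition is at stake.  A level map $f: X \map Y$ is a
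shape equivalence if for each index $s$ there is an index $t$ such that
the square
\begin{equation}
\label{eq:square}
\vcenter{\xymatrix{
X_t \ar[r]^{p} \ar[d]_{f_t} & X_s \ar[d]^{f_s} \\
Y_t \ar[r]_{q} \ar@{-->}[ur] & Y_s }}
\end{equation}
has a diagonal making each triangle commute up to homotopy.  It is a
strict weak equivalence if the two homotopies can be chosen compatibly,
in which case we say that the square has a lift.

For towers, every shape equivalence has the same image in
$\pro \Ho(\Spc)$ as some isomorphism of $\Ho(\pro \Spc)$ \cite{EH}, but
this says nothing about the given map.  The effect of the given map on
fundamental groups is studied in \cite{DG}, and the problem is recast in
terms of function spaces in \cite{DN}.  The Whitehead theorems of
\cite{EH} answer the question for pointed connected towers of bounded
dimension.  In unbounded dimension, neither homotopy pro-groups nor
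untwisted cohomology theories detect strict weak equivalences, even
rationally (see Remark \ref{rem:invisible}).

Our main result, Theorem \ref{thm:nilpotence}, is that the obstruction to
a lift is always nilpotent.  Let $f^{\Box m}$ be the $m$-fold pushout
product of a map $f$; its homotopy fibers are the $m$-fold joins of the
homotopy fibers of $f$.  {\em If $f: X \map Y$ is a shape equivalence and
each $X_s$ is a finite complex, then for every $s$ there exist $t$ and $m$
such that the square from $f_t^{\Box m}$ to $f_s^{\Box m}$ has a lift.}
The question of Edwards and Hastings for compact spaces is exactly whether
one can always take $m = 1$.  We do not settle this; Remark
\ref{rem:integral} locates the step that fails integrally.

We do settle the question rationally.  By Theorem \ref{thm:rational}, a
shape equivalence of compact spaces or of ends induces a weak equivalence
on spaces of maps into any $K$ whose homotopy groups are rational above
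some degree.  Hence its rationalization is a strict weak equivalence.
Both results rest on Theorem \ref{thm:acyclic}, which says that the
relative cohomology of such a map, with coefficients in an arbitrary local
system of spectra, is acyclic for every Morava $K$-theory.  In particular,
the map is an isomorphism in every twisted $E(n)$-local cohomology theory.

Finiteness cannot be dropped.  We construct a pointed shape equivalence
between towers of simply connected rational spaces that is not a strict
weak equivalence.

Here is the idea of the proof.  A shape equivalence fails to be strict only
because loops in a mapping space move twisted cohomology classes.  This is
the phenomenon found by Heller \cite{Heller} for unpointed homotopy classes;
see also \cite{CR}.  From such loops we build an infinite ``staircase'' of
operators.  Coefficients in the group ring of a loop space confine the
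staircase to a summand of finite rank, and a polynomial identity for
matrices then forces it to end.  That finiteness can exclude pathologies
of this type was first seen by Hastings and Heller \cite{HH}, who treated
homotopy idempotents by a different method.

Section \ref{sctn:prelim} sets up pro-spaces and local systems, and Section
\ref{sctn:extend} constructs the staircase.  Sections \ref{sctn:twisted},
\ref{sctn:nilpotence}, and \ref{sctn:rational} contain the theorems on
cohomology, nilpotence, and rationalization.  The last section contains
the counterexample.

We use the language of $\infty$-categories \cite{HTT} freely.  Limits,
colimits, fibers, and sections are meant in the homotopical sense.

\section{Preliminaries on Pro-Spaces}
\label{sctn:prelim}

\subsection{Two Kinds of Equivalences}

If $X$ is a pro-space and $K$ is a space, let
$\Map(X,K) = \colim_s \Map(X_s, K)$.

\begin{definition}
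\label{defn:equiv}
A map $f: X \map Y$ of pro-spaces is a \dfn{shape equivalence} if
$\Map(Y,K) \map \Map(X,K)$ is bijective on $\pi_0$ for every space $K$.
It is a \dfn{strict weak equivalence} if this map is a weak equivalence
for every $K$.
\end{definition}

By the Yoneda lemma, the first condition says that $f$ is invertible in
$\pro \Ho(\Spc)$.  The second agrees with the definition in \cite{strict},
since the strict model structure presents the $\infty$-category of
pro-spaces \cite{BHH}.

After reindexing $X$ and $Y$, we may assume that $f$ is a level
representation indexed by a directed set \cite[App.~3.2]{AM}
\cite[\S 2]{strict}.  We always do so.

\begin{definition}
A \dfn{weak lift} in the square (\ref{eq:square}) is a map
$g: Y_t \map X_s$ with homotopies $g f_t \simeq p$ and $f_s g \simeq q$.
It is a \dfn{lift} if the two resulting homotopies from $f_s g f_t$ to
$f_s p = q f_t$ are homotopic relative to their ends.
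\end{definition}

\begin{lemma}
\label{lem:lift}
The map $f$ is a shape equivalence if and only if for every $s$ there
exists $t \geq s$ such that (\ref{eq:square}) has a weak lift.  It is a
strict weak equivalence if and only if for every $s$ there exists
$t \geq s$ such that (\ref{eq:square}) has a lift.
\end{lemma}

\begin{proof}
The first statement is the usual criterion for a level map to be a
pro-isomorphism \cite[\S II.2]{MS}, applied to $\Ho(\Spc)$.

If $f$ is a strict weak equivalence, then the space of lifts of $f$ against
$f_s$ is contractible.  This space is the colimit over $t$ of the spaces of
lifts in (\ref{eq:square}), so one of those is non-empty.  Conversely, a
lift factors the map from each fiber of $\Map(Y_s,K) \map \Map(X_s,K)$ to
the corresponding fiber at level $t$ through a point.  Hence the fibers of
$\Map(Y,K) \map \Map(X,K)$ are contractible.
\end{proof}

\subsection{Local Systems}

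A \dfn{local system} $E$ of spaces or spectra on a space $K$ is a functor
from the $\infty$-groupoid $K$ to spaces or spectra.  We write $E_x$ for
its value at $x$.  A local system of spaces is the same thing as a
fibration over $K$.  For a map $\phi$ of spaces, the restriction functor
$\phi^*$ on local systems of spectra has a left adjoint $\phi_!$.  It
commutes with base change and satisfies the projection formula
$\phi_!(E \wedge \phi^* E') \simeq \phi_! E \wedge E'$.

For a point $x$ of $K$, let $U^x = x_! \Sph$.  Its value at $y$ is
$\Sigma^\infty_+$ of the space of paths from $x$ to $y$.  Every local
system of spectra is a colimit
\begin{equation}
\label{eq:generate}
E \simeq \colim_{x \in K} \, U^x \wedge E_x.
\end{equation}
We write $\Omega K$ for the local system whose value at $y$ is the loop
space $\Omega_y K$.

Suppose given $f: X \map Y$ and a map $u: Y \map K$.  Then $E$ pulls back
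to $Y_s$ and $X_s$ for all large $s$.  Let $\Gamma(X;E)$ be the colimit of
the spaces or spectra of sections $\Gamma(X_s;E)$, and similarly for $Y$.
When $E$ is a system of spectra, let $H^*(X;E) = \pi_{-*} \Gamma(X;E)$, and
define the spectrum $N(E)$ by the cofiber sequence
\[
\Gamma(Y;E) \map \Gamma(X;E) \map N(E).
\]
If $f$ is a strict weak equivalence, then $N(E)$ is always zero.

\subsection{Finiteness}

A map of spaces is \dfn{relatively finite} if it is equivalent to an
inclusion obtained by attaching finitely many cells.

\begin{definition}
A pro-space $X$ is \dfn{finite} if each $X_s$ is a finite complex.  It is
\dfn{relatively finite} if each structure map $X_t \map X_s$ is relatively
finite.
\end{definition}

Mapping cylinders show that finite pro-spaces are relatively finite.  The
strong shape of a compact Hausdorff space is represented by a finite
pro-space \cite{Mardesic}.  The end of a locally finite complex, which is
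the system of its cofinite subcomplexes, is relatively finite.

\begin{lemma}
\label{lem:colimits}
If $f: X \map Y$ is a shape equivalence and $X$ is relatively finite, then
the functor $N$ preserves colimits.
\end{lemma}

\begin{proof}
For a map $i: A \map B$ over $K$, let $N_i(E)$ be the cofiber of
$\Gamma(B;E) \map \Gamma(A;E)$, so that $N = \colim_s N_{f_s}$.  If $i$ is
relatively finite, then $N_i$ is a finite extension of shifts of evaluation
functors, so it preserves colimits.

Let $g$ be a weak lift in (\ref{eq:square}).  Using the homotopy
$f_s g \simeq q$, that square is the composite of two homotopy commutative
squares
\[
\xymatrix{
X_t \ar[r]^{=} \ar[d]_{f_t} & X_t \ar[r]^{p} \ar[d]^{g f_t} &
   X_s \ar[d]^{f_s} \\
Y_t \ar[r]_{g} & X_s \ar[r]_{f_s} & Y_s. }
\]
Regard the whole diagram as lying over $Y_s$ and hence over $K$.  The middle
vertical map is homotopic to $p$, so it is relatively finite.  Thus
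$N_{f_s} \map N_{f_t}$ factors through a functor that preserves colimits.

For a family $E_j$, it follows that the cofiber of
$\bigvee_j N_{f_s}(E_j) \map N_{f_s}(\bigvee_j E_j)$ maps trivially to the
corresponding cofiber at level $t$.  Therefore $N$ preserves wedges.  It is
also exact.
\end{proof}

\section{Extendable Sections}
\label{sctn:extend}

Fix a shape equivalence $f: X \map Y$ and a map $u: Y \map K$.  No finiteness
is needed in this section.  Let
\[
\Pi = \pi_1 (\Map(X,K), uf) = \pi_0 \Gamma(X; \Omega K).
\]
An element of $\Pi$ is represented by a homotopy from some $X_s \map K$ to
itself.  Transport along this homotopy is an automorphism of the pullback
to $X_s$ of every local system on $K$.  Thus $\Pi$ acts on
$\pi_0 \Gamma(X;W)$ for systems $W$ of spaces and on $H^*(X;E)$ for systems
$E$ of spectra.  The action commutes with maps of local systems on $K$ and
with products of classes.

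If $\tilde{W} \map K$ is the fibration corresponding to $W$, then
$\Gamma(X;W)$ is the fiber of $\Map(X, \tilde{W}) \map \Map(X,K)$ over $uf$,
and the action is the monodromy.  So two sections are in the same orbit if
and only if they are homotopic as maps $X \map \tilde{W}$.  The same
remarks apply to $Y$.

\begin{lemma}
\label{lem:injective}
The map $\pi_0 \Gamma(Y;W) \map \pi_0 \Gamma(X;W)$ is injective for every
local system $W$ of spaces.
\end{lemma}

\begin{proof}
Suppose that $y$ and $y'$ have the same image.  The sections $(y,y)$ and
$(y,y')$ are maps from $Y$ to the total space of $W \times W$.  They are
homotopic on $X$, so they are homotopic on $Y$.  Hence some loop $\ell$ in
$\Map(Y,K)$ carries the first to the second, which means that $\ell y = y$
and $\ell y = y'$.
\end{proof}

We call a class over $X$ \dfn{extendable} if it comes from $Y$.  Statements
about sections apply to $H^j(X;E)$ by taking
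$W = \Omega^\infty \Sigma^j E$.

\begin{lemma}
\label{lem:move}
Let $A$ be a finite set of extendable classes, and let $z$ be any class, all
with arbitrary coefficients.  There exists $h$ in $\Pi$ such that $h$ fixes
each element of $A$ and $hz$ is extendable.
\end{lemma}

\begin{proof}
By taking a product of local systems, we may assume that $A$ consists of
the restriction $yf$ of one section $y$ of a system $W_1$.  Let $z$ be a
section of $W_2$.  Let $K_1$ and $K_2$ be the total spaces of $W_1$ and
$W_1 \times W_2$.

Since $f$ is a shape equivalence, the map $(yf, z): X \map K_2$ is homotopic
to $gf$ for some $g: Y \map K_2$.  The projection of $g$ to $K_1$ is
homotopic to $y$ on $X$, and therefore also on $Y$.  Lifting this homotopy
along $K_2 \map K_1$, we may assume that $g = (y, y')$ for a section $y'$ of
$W_2$ over $Y$.  Now $(yf,z)$ and $(yf, y'f)$ are homotopic as maps to
$K_2$, so some $h$ carries the first to the second.
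\end{proof}

Iterating the previous lemma produces the staircase.

\begin{lemma}
\label{lem:staircase}
Let $V$ be a local system of spectra, let $\tau$ belong to $H^0(X;V)$, and
let $A$ be a finite set of extendable classes.  There exist
$h_0, h_1, \ldots$ in $\Pi$, fixing each element of $A$, with the following
properties.  Each $\sigma_r = h_r \tau$ is extendable, and the elements
\[
e_r = \sigma_{r+1} - \sigma_r \in H^0(X;V), \qquad
w_r = h_{r+1} (h_r^{-1} - 1) \in \Z[\Pi]
\]
satisfy
\[
h_{r+1}^{-1} e_r = \tau - \sigma_r, \qquad
w_{r+1} e_r = e_{r+1}, \qquad
w_j e_r = 0 \quad \text{for } j \geq r+2.
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:move} inductively to choose $h_r$ fixing $A$ and
$\sigma_0, \ldots, \sigma_{r-1}$ such that $h_r \tau$ is extendable.  The
first formula holds because $h_{r+1}$ fixes $\sigma_r$.  It gives
$(h_{r+1}^{-1} - 1) e_r = \tau - \sigma_{r+1}$, and $h_{r+2}$ carries this
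to $\sigma_{r+2} - \sigma_{r+1}$.  This is the second formula.  The third
holds because $h_j$ fixes $\sigma_r$ and $\sigma_{r+1}$.
\end{proof}

\section{Twisted Cohomology}
\label{sctn:twisted}

The Morava $K$-theories $K(n)$ at a prime $\ell$ are taken to include
$K(0) = H\Q$ and $K(\infty) = H\mathbb{F}_\ell$.  They have $A_\infty$ ring
structures \cite{Angeltveit}, and every module over them is free.  They are
homotopy commutative unless $\ell = 2$ and $0 < n < \infty$.  The next
definition is designed to accommodate that exception.

\begin{definition}
A graded ring is \dfn{nearly commutative} if either it is graded
commutative, or it has a central element $v$ and an additive operator $Q$
such that $Q^2 = 0$ and $ab - ba = v \cdot Qa \cdot Qb$ for all $a$ and $b$.
An $A_\infty$ ring spectrum $k$ is nearly commutative if the ring $k^*(F)$
is so for every space $F$.
\end{definition}

All Morava $K$-theories are nearly commutative.  In the exceptional case,
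the formula holds with $v = v_n$ and with $Q$ the Bockstein operation
$Q_{n-1}$ \cite{Wurgler} \cite{Strickland}.  The opposite of a nearly
commutative ring is nearly commutative.

The following lemma is a case of the known fact that matrix rings inherit
polynomial identities.  We include a proof by the counting method of
\cite{Regev}.

\begin{lemma}
\label{lem:identity}
For every $m \geq 1$ there exists $n$ with the following property.  If $R$
is nearly commutative, then there are integers $c_\pi$, indexed by the
permutations of $\{1, \ldots, n\}$, such that $c_{\mathrm{id}} = 1$ and
\[
\sum_\pi c_\pi A_{\pi(n)} \cdots A_{\pi(1)} = 0
\]
for all $m \times m$ matrices $A_1, \ldots, A_n$ over $R$.
\end{lemma}

\begin{proof}
By multilinearity, it suffices to consider the case where $A_i$ is a matrix
unit times a homogeneous element $a_i$.  There are $m^{2n}$ choices of
matrix units, and the sum has $m^2$ entries.

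In the graded commutative case, $a_{\pi(n)} \cdots a_{\pi(1)}$ equals
$\pm a_n \cdots a_1$.  The sign depends only on $\pi$ and on the parities of
the $a_i$, for which there are $2^n$ choices.  In the other case, repeated
use of the commutation rule writes this product as an integer combination
of the elements
\[
v^{(\epsilon_1 + \cdots + \epsilon_n)/2} \,
   Q^{\epsilon_n} a_n \cdots Q^{\epsilon_1} a_1,
\]
where each $\epsilon_i$ is $0$ or $1$ and their sum is even.  There are at
most $2^n$ of these, and the coefficients can be chosen to depend only on
$\pi$.

In either case, the identity is implied by a system of at most
$m^2 (2m^2)^n$ homogeneous linear equations over $\Z$ in the $n!$ unknowns
$c_\pi$.  Choose $n$ so that $n!$ is the larger number.  Then there is a
solution whose entries have greatest common divisor $1$.  Renaming the
variables gives identities in which any prescribed entry is the coefficient
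of the identity permutation.  An integer combination of these has
$c_{\mathrm{id}} = 1$.
\end{proof}

Everything that follows depends on the next proposition.

\begin{proposition}
\label{prop:key}
Let $f: X \map Y$ be a shape equivalence with $X$ relatively finite, let
$u: Y \map K$ be a map, and let $x$ be a point of $K$.  Let $k$ be a nearly
commutative ring spectrum such that $k \wedge \Sigma^\infty_+ \Omega_x K$ is
a free $k$-module.  Then $k \wedge N(U^x) = 0$.
\end{proposition}

\begin{proof}
Write $U$ for $k \wedge U^x$.  By Lemma \ref{lem:colimits}, we must show
that $N(U) = 0$.  By Lemma \ref{lem:injective}, it suffices to show that
every class $\beta$ in $H^*(X;U)$ is extendable.

By Lemma \ref{lem:move}, there exists $g$ in $\Pi$ such that
$\alpha = g \beta$ is extendable.  Let $V$ be the local system
$\Sigma^\infty_+ \Omega K$, and let $\tau \in H^0(X;V)$ be the image of the
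section $g^{-1}$ of $\Omega K$.  Concatenating a path from $x$ to $y$ with
a loop at $y$ defines a map $\mu: U \wedge V \map U$ of local systems on
$K$.  Transport in $U$ is also given by concatenation, so
\[
\mu(\alpha \otimes \tau) = g^{-1} \alpha = \beta.
\]
It therefore suffices to show that the product $\alpha \otimes \tau$ in
$H^*(X; U \wedge V)$ is extendable.

We first isolate a summand of finite rank.  The projection formula gives
\begin{equation}
\label{eq:projection}
U \wedge V \simeq x_! (k \wedge V_x).
\end{equation}
A basis of the free module $k \wedge V_x$ splits the right side into a
wedge of shifts of $U$.  Since $N$ preserves wedges, the image of
$\alpha \otimes \tau$ in $\pi_* N(U \wedge V)$ has only finitely many
non-zero components.  Hence there is a splitting
$k \wedge V_x = L \vee L'$, with $L$ free of some finite rank $m \geq 1$,
such that the component $\gamma$ of $\alpha \otimes \tau$ in
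$H^*(X; x_! L')$ is extendable.

Apply Lemma \ref{lem:staircase} to $\tau$ and $A = \{ \alpha, \gamma \}$.
The splitting $U \wedge V \simeq x_! L \vee x_! L'$ is defined on $K$, so
$\Pi$ respects it.  Therefore
$\alpha \otimes \sigma_r = h_r (\alpha \otimes \tau)$ has second component
$h_r \gamma = \gamma$ for every $r$.  It follows that all of the classes
\[
z_r = \alpha \otimes e_r
\]
lie in the summand $H^*(X; x_! L)$.

Next we represent the operators $w_j$ by matrices.  Let $n$ be given by
Lemma \ref{lem:identity}.  Choose $s$ so large that $\alpha$, $\tau$, and
$h_0, \ldots, h_{n+1}$ are defined over $X_s$, and so that the finitely many
relations among them established so far hold over $X_s$.  For
$1 \leq j \leq n$, the element $w_j$ defines an endomorphism of the pullback
of $V$ to $X_s$.  Consider the endomorphism $1 \wedge w_j$ of the pullback
of $U \wedge V$.  Note that this acts on the second factor only, so it need
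not respect the splitting.  It takes $z_r$ to $\alpha \otimes w_j e_r$.

Let $\phi: F \map X_s$ be the fiber of $X_s \map K$ over $x$.  The system
$\phi^*(k \wedge V)$ is constant with value $L \vee L'$.  By base change,
the pullback of (\ref{eq:projection}) to $X_s$ is the equivalence
\[
U \wedge V \simeq \phi_! \phi^* (k \wedge V),
\]
which is natural for endomorphisms of $V$ over $X_s$.  Thus $1 \wedge w_j$
is obtained by applying $\phi_!$ to a $k$-linear endomorphism of the
constant system $L \vee L'$ on $F$.  Let $A_j$ be the component of this
endomorphism from $L$ to $L$.

The ring of homotopy classes of $k$-linear endomorphisms, of all degrees, of
the constant system $L$ on $F$ is the ring of $m \times m$ matrices over the
opposite of $k^*(F)$.  This ring acts on $H^*(X_s; x_! L)$ through $\phi_!$.
Since all $z_r$ lie in that summand, Lemma \ref{lem:staircase} gives
\[
A_{r+1} z_r = z_{r+1}, \qquad A_j z_r = 0 \quad \text{for } j \geq r+2.
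\]

We finish with the staircase argument familiar from \cite{AL}.  Let $\pi$ be
a permutation other than the identity, and let $i$ be the least index that
it moves.  Then $\pi(i) \geq i+1$, so
\[
A_{\pi(i)} \cdots A_{\pi(1)} z_0 = A_{\pi(i)} z_{i-1} = 0.
\]
When we apply the identity of Lemma \ref{lem:identity} to $z_0$, only one
term remains, and we obtain $z_n = 0$.  Now apply $1 \wedge h_{n+1}^{-1}$ to
see that $\alpha \otimes (\tau - \sigma_n) = 0$.  Hence
$\alpha \otimes \tau$ equals $\alpha \otimes \sigma_n$, which is a product
of extendable classes.
\end{proof}

\begin{theorem}
\label{thm:acyclic}
Let $f: X \map Y$ be a shape equivalence with $X$ relatively finite.  For
every map $Y \map K$ and every local system $E$ of spectra on $K$, the
spectrum $N(E)$ is $K(n)$-acyclic for all primes and all
$0 \leq n \leq \infty$.  The map
\[
f^*: H^*(Y;E) \map H^*(X;E)
\]
is an isomorphism if each $E_x$ is an $H\Z$-module, is a $KU$-module, or is
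$E(n)$-local for some prime and some $n$.
\end{theorem}

\begin{proof}
By (\ref{eq:generate}) and Lemma \ref{lem:colimits}, $N(E)$ is a colimit of
the spectra $N(U^x) \wedge E_x$.  Proposition \ref{prop:key} shows that each
$N(U^x)$ is acyclic for every Morava $K$-theory.  This proves the first
statement.

A spectrum that is acyclic for every Morava $K$-theory is acyclic for $H\Z$,
for $KU$, and for each $E(n)$, and hence for all modules over these rings.
It is also acyclic for every $E(n)$-local spectrum, because
$E(n)$-localization is smashing \cite[Thms.~7.3.2 and 7.5.6]{Ravenel}.  So in
the cases listed, each $N(U^x) \wedge E_x$ is zero.
\end{proof}

\begin{remark}
\label{rem:integral}
Proposition \ref{prop:key} applies to $k = \Sph$ whenever each
$\Sigma^\infty_+ \Omega_x K$ is a wedge of spheres.  For example, $K$ could
be aspherical or a wedge of simply connected spheres.  Then $f^*$ is an
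isomorphism for all local systems on $K$.  For general $K$, the obstruction
to extending $\alpha \otimes \tau$ is still carried by a finite subcomplex
of $\Sigma^\infty_+ \Omega_x K$.  However, we do not know that this
subcomplex lies in a finite summand, so we cannot form the matrices $A_j$.
\end{remark}

\section{Nilpotence of the Obstruction}
\label{sctn:nilpotence}

For a map $i: A \map B$, let $i^{\Box m}$ be the $m$-fold pushout product.
If $i$ is the inclusion of a subcomplex, then $i^{\Box m}$ is the inclusion
into $B^m$ of the tuples having at least one coordinate in $A$.

Let $\Phi_t$ be the local system on $Y_t$ of fibers of $f_t$.  The square
(\ref{eq:square}) amounts to a map $\Phi_t \map \Phi_s$ of local systems on
$Y_t$, where we omit pullbacks from the notation.  A lift is a factorization
of this map through the terminal local system.  The system of fibers of
$f_t^{\Box m}$ is the external join $\Phi_t^{*m}$ on $Y_t^m$.  Smash powers
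of local systems in this section are also external.

We need the following form of the nilpotence theorem of \cite{DHS}.

\begin{theorem}[{\cite[Thm.~3]{HS}}]
\label{thm:HS}
Let $\theta$ be a map from a finite spectrum to an $\ell$-local spectrum.
If $K(n)_* \theta = 0$ for all $0 \leq n \leq \infty$, then
$\theta^{\wedge m}$ is null for some $m$.
\end{theorem}

The passage below from stable to unstable nilpotence, in which further
factors supply the missing suspensions, is in the spirit of \cite{Hopkins}.

\begin{theorem}
\label{thm:nilpotence}
Let $f: X \map Y$ be a shape equivalence with $X$ finite.  For every $s$
there exist $t \geq s$ and $m \geq 1$ such that the square from
$f_t^{\Box m}$ to $f_s^{\Box m}$ has a lift.
\end{theorem}

\begin{proof}
Take $K = Y_s$ and $E = \Sigma^\infty_+ \Phi_s$.  For $r \geq s$, let $I_r$
be the fiber of the map $\Sigma^\infty_+ \Phi_r \map \Sph$ of local systems
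on $Y_r$.  Maps $\Sigma^\infty_+ \Phi_r \map E$ over $Y_r$ are the same as
sections of $E$ over $X_r$.  Therefore the cofiber $N_r$ of
$\Gamma(Y_r;E) \map \Gamma(X_r;E)$ is the spectrum of maps $I_r \map E$.
The composites
\[
\theta_r: I_r \map \Sigma^\infty_+ \Phi_r \map \Sigma^\infty_+ \Phi_s
\]
all represent one element $\theta$ of
$\pi_0 N(E) = \colim_r \pi_0 N_r$.

By Theorem \ref{thm:acyclic}, $N(E)$ is rationally trivial, so $\theta$ has
finite order.  At each of the finitely many primes dividing this order,
Theorems \ref{thm:acyclic} and \ref{thm:HS} show that some smash power of
$\theta$ vanishes.  Hence $\theta^{\wedge a} = 0$ for some $a \geq 1$.
Since $N(E)^{\wedge a}$ is the colimit of the spectra $N_r^{\wedge a}$, we
may fix $r$ such that $\theta_r^{\wedge a}$ is zero in
$\pi_0 N_r^{\wedge a}$.  Then the external power
$I_r^{\wedge a} \map E^{\wedge a}$ of $\theta_r$ is a null map of local
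systems on $Y_r^a$.

By Lemma \ref{lem:lift}, there is a weak lift $Y_t \map X_r$ for some
$t \geq r$.  It gives a section of $\Phi_r$ over $Y_t$.  Use this section
and its image as basepoints for $\Phi_r$ and $\Phi_s$ over $Y_t$.  Then $I_r$
is identified with the reduced suspension spectrum $\Sigma^\infty \Phi_r$,
and the composite of $\theta_r$ with $E \map \Sigma^\infty \Phi_s$ is the
stabilization of the pointed map $\Phi_r \map \Phi_s$.  Consider the
composite
\[
\rho: (\Phi_t)_+ \map \Phi_r \map \Phi_s
\]
of pointed local systems on $Y_t$.  We have shown that $\rho^{\wedge a}$ is
stably null over $Y_t^a$.

Pointed maps out of $(\Phi_t)_+^{\wedge a}$ are the same as sections over
$X_t^a$.  This is a finite complex, so its sections commute with the colimit
$\Omega^\infty \Sigma^\infty = \colim_j \Omega^j \Sigma^j$.  Hence
$\Sigma^j \rho^{\wedge a}$ is null for some $j$.  If $m \geq a$ and $m > j$,
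then $\Sigma^{m-1} \rho^{\wedge m}$ is a smash product with this null map,
so it is null.

The join of $m$ pointed spaces is naturally equivalent to the $(m-1)$-fold
suspension of their smash product.  Thus the second map in
\[
\Phi_t^{*m} \map \big( (\Phi_t)_+ \big)^{*m} \map \Phi_s^{*m}
\]
factors through the terminal local system on $Y_t^m$.  So does the
composite, and this is the required lift.
\end{proof}

\section{Rational Strict Weak Equivalences}
\label{sctn:rational}

Throughout this section, $f: X \map Y$ is a shape equivalence with $X$
relatively finite.  Say that $u: Y \map K$ is \dfn{good} if every element of
$\Pi = \pi_0 \Gamma(X; \Omega K)$ is extendable.

\begin{lemma}
\label{lem:good}
If $u$ is good, then $\pi_0 \Gamma(Y;W) \map \pi_0 \Gamma(X;W)$ is bijective
for every local system $W$ of spaces on $K$.
\end{lemma}

\begin{proof}
Injectivity is Lemma \ref{lem:injective}.  By Lemma \ref{lem:move}, every
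class has the form $hy$ with $y$ extendable.  Since $h$ is extendable, so is
$hy$.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $b: K \map K'$ be a map, and let $Z$ be the fiber of the map
$\Omega K \map b^* \Omega K'$ of local systems on $K$.  If $bu$ is good and
every element of $\pi_0 \Gamma(X;Z)$ is extendable, then $u$ is good.
\end{lemma}

\begin{proof}
Let $\tau$ belong to $\Pi$.  Its image in $\pi_0 \Gamma(X; b^* \Omega K')$ is
extendable.  By Lemma \ref{lem:move}, there is a loop that fixes this image
and transports $\tau$ to an extendable class $\sigma$.  Then $\sigma$ and
$\tau$ have the same image, so $\sigma^{-1} \tau$ comes from
$\pi_0 \Gamma(X;Z)$ and is extendable.  The extendable elements of $\Pi$
form a subgroup, so $\tau$ is extendable.
\end{proof}

The next lemma is standard.  We recall the proof because naturality is
essential for us.

\begin{lemma}
\label{lem:loops}
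On pointed $2$-connected rational spaces, the functor $\Omega$ is naturally
equivalent to $\Omega^\infty$ of a functor to rational spectra.
\end{lemma}

\begin{proof}
By \cite{Quillen}, the homotopy theory of pointed simply connected rational
spaces is that of differential graded Lie algebras over $\Q$ in positive
degrees.  After a functorial truncation, a $2$-connected space corresponds
to a Lie algebra $\mathfrak{g}$ in degrees at least $2$.  Its loop object is
$\mathfrak{g} \otimes P$, where $P$ consists of the polynomial forms on the
interval that vanish at both ends.  The inclusion $\Q \, dt \map P$ is a
quasi-isomorphism of non-unital algebras, and its source has zero
multiplication.  So the loop object is naturally equivalent to the abelian
Lie algebra on the complex $C = \mathfrak{g} \otimes \Q \, dt$.  The abelian
Lie algebras on the suspensions of $C$ are natural deloopings.
\end{proof}

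\begin{theorem}
\label{thm:rational}
Let $f: X \map Y$ be a shape equivalence with $X$ relatively finite.  Let $K$
be a space, and suppose that there exists $n$ such that $\pi_i(K,x)$ is a
rational vector space for all $i > n$ and all $x$.  Then
$\Map(Y,K) \map \Map(X,K)$ is a weak equivalence.
\end{theorem}

\begin{proof}
The map is bijective on components.  For $j \geq 1$, its effect on $\pi_j$
at $u$ is the map
$\pi_0 \Gamma(Y; \Omega^j K) \map \pi_0 \Gamma(X; \Omega^j K)$.  By Lemma
\ref{lem:good}, it suffices to show that every $u: Y \map K$ is good.

We may assume that $n \geq 2$.  Consider the Postnikov sections
\[
K \map P_n K \map \cdots \map P_1 K \map P_0 K.
\]
Every map to the discrete space $P_0 K$ is good.  We apply Lemma
\ref{lem:step} to each map of the tower in turn.

For $P_1 K \map P_0 K$, the system $Z$ is a system of sets.  Let $z$ be a
section over $X$.  Its image $[z]$ in $H^0(X; \Q[Z])$ is extendable by
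Theorem \ref{thm:acyclic}.  Choose $h$ fixing $[z]$ such that $hz$ is
extendable.  A section of a system of sets is determined by its image in
$\Q[Z]$, so $hz = z$.

For $P_i K \map P_{i-1} K$ with $i \geq 2$, the system $Z$ consists of the
pointed Eilenberg-Mac Lane spaces $K(\pi_i K, i-1)$.  It is $\Omega^\infty$ of
a system of Eilenberg-Mac Lane spectra.  For $K \map P_n K$, the system $Z$
is obtained by applying $\Omega$ to a system of pointed $n$-connected
rational spaces.  By Lemma \ref{lem:loops}, it is $\Omega^\infty$ of a system
of rational spectra.  In both cases, all sections are extendable by Theorem
\ref{thm:acyclic}.
\end{proof}

For $n \geq 1$, let $R_n$ be the localization of spaces with respect to the
self-maps of $S^{n+1}$ of non-zero degree.  The local spaces are those whose
homotopy groups above degree $n$ are rational.  On simply connected spaces,
$R_1$ is the usual rationalization.

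\begin{corollary}
\label{cor:rational}
If $f: X \map Y$ is a shape equivalence with $X$ relatively finite, then the
levelwise localization $R_n f$ is a strict weak equivalence for every $n$.
\end{corollary}

\begin{proof}
Both $R_n X$ and $R_n Y$ are pro-objects of the $\infty$-category of local
spaces.  Theorem \ref{thm:rational} says that $R_n f$ induces an equivalence
between the functors that they corepresent on it.
\end{proof}

\begin{remark}
\label{rem:invisible}
These conclusions cannot be read off from Postnikov sections or from
untwisted cohomology.  Let $W_0 = S^3 \vee S^3$.  Given
$W_r = S^a \vee S^a$ with fundamental classes $i$ and $j$, let
$W_{r+1} = S^{3a-2} \vee S^{3a-2}$ map to $W_r$ by the Whitehead products
$[i,[i,j]]$ and $[j,[i,j]]$.  The connectivity of $W_r$ tends to infinity,
and the structure maps suspend trivially.  So $W \map *$ is a weak
equivalence in the sense of \cite{prospace}, and its suspension is a strict
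weak equivalence.  On the other hand, two linearly independent elements of
the same degree in a free Lie algebra freely generate a subalgebra, so the
structure maps are injective on rational homotopy groups.  Thus
$R_1 W \map *$ is not a strict weak equivalence.
\end{remark}

\section{Non-Finite Pro-Spaces}
\label{sctn:example}

We now show that the finiteness hypothesis cannot be removed, and that
basepoints and connectivity are no substitute for it.  The example realizes
an infinite staircase by elementary matrices.

Let $B$ be the free simplicial commutative $\Q$-algebra on the pointed
simplicial set $S^2$, so that $\pi_* B = \Q[\xi]$ with $\xi$ in degree $2$.
Let $J$ be its augmentation ideal, and let $M$ be the free $B$-module with
basis $b_0, b_1, \ldots$.  Let $G_n$ be the simplicial group of lower
unitriangular matrices that have finitely many non-zero entries off the
diagonal, all lying in $J$ and in columns with index at least $n$.  Let
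$T_n \cong J$ be the subgroup of matrices that take $b_n$ to
$b_n + a b_{n+1}$ and fix the other basis elements.  Then $T_n$ commutes with
$G_{n+2}$.

Set $D_n = T_0 \times \cdots \times T_{n-1}$, and define
\[
X_n = D_n \times BG_{n+1}, \qquad Y_n = D_n \times BG_n.
\]
Here $BG_n$ is the diagonal of the nerve of $G_n$.  Let $f_n: X_n \map Y_n$
be the inclusion.  Define $Y_{n+1} \map Y_n$ by
\[
(t_0, \ldots, t_n, c) \mapsto (t_0, \ldots, t_{n-1}, t_n c t_n^{-1}).
\]
Conjugation by $t_n$ is the identity on $BG_{n+2}$, so this restricts to a map
$X_{n+1} \map X_n$.  All of these spaces are pointed, simply connected, and
rational.

\begin{proposition}
\label{prop:example}
The map $f: X \map Y$ is an isomorphism in the pro-category of the pointed
homotopy category, but it is not a strict weak equivalence.
\end{proposition}

\begin{proof}
Let $g: Y_{n+1} \map X_n$ forget the coordinate $t_n$.  Then $g f_{n+1}$ is
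the structure map of $X$.  The map $f_n g$ differs from the structure map of
$Y$ by conjugation by $t_n$.  The standard homotopy from the identity of
$BG_n$ to a conjugation depends simplicially on the conjugating element, and
it is constant when that element is $1$.  So it is a pointed homotopy
between these two maps.  This proves the first claim.

For the second, take $K = Y_0 = BG_0$, and regard $M$ as a local system on
$K$.  The vertex $b_0$ is fixed by $G_1$, so it defines a section $z$ over
$X_0$.  We show that $z$ is not extendable.

Over a point $t = (t_0, \ldots, t_{n-1})$ of $D_n$, the map $Y_n \map K$ is
conjugation by $t_0 \cdots t_{n-1}$.  Multiplication by
$(t_0 \cdots t_{n-1})^{-1}$ identifies the pullback of $M$ to $Y_n$ with the
system given by the standard action of $G_n$.  Under this identification,
the restriction of $z$ to $D_n \subset X_n$ is the map $\zeta: D_n \map M$
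given by
\[
\zeta(t) = t_{n-1}^{-1} \cdots t_0^{-1} b_0
  = \sum_{i=0}^{n} (-1)^i a_0 \cdots a_{i-1} \, b_i,
\]
where $a_i \in J$ corresponds to $t_i$.

If $z$ were extendable, then for some $n$ the map $\zeta$ would lift to the
homotopy fixed points of $G_n$ on $M$.  In that case, the two maps
$D_n \times T_n \map M$ taking $(t, t_n)$ to $\zeta(t)$ and to
$t_n \zeta(t)$ would be homotopic.  Their $b_{n+1}$-coordinates are $0$ and
$\pm a_0 \cdots a_n$.  But the multiplication map $J^{n+1} \map B$ is
essential, since its restriction to $(S^2)^{n+1}$ represents the non-zero
class $\xi^{n+1}$ in $H^{2n+2}((S^2)^{n+1}; \pi_{2n+2} B)$.  This is a
contradiction.
\end{proof}

Since $M$ is a simplicial rational vector space and all the spaces involved
are rational, the example violates the conclusions of Theorem
\ref{thm:acyclic}, Theorem \ref{thm:rational}, and Corollary
\ref{cor:rational}.

\begin{remark}
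Nor is it enough in these results for each $X_s$ and $Y_s$ to have finite
skeleta.  The following example is modeled on Heller's use of the infinite
symmetric group \cite{Heller}.  Choose a strictly decreasing sequence
$C_0 \supset C_1 \supset \cdots$ of proper clopen subsets of the Cantor set,
and let $D$ be the complement of $C_0$.  Let $G_n$ and $H_n$ be the subgroups
of Thompson's group $V$ supported on $C_n$ and on $C_n \cup D$.  They are
isomorphic to $V$, so they have classifying spaces with finite skeleta
\cite{Brown}.  An involution in $H_n$ that exchanges $D$ with
$C_n \setminus C_{n+1}$ and fixes $C_{n+1}$ pointwise conjugates $H_{n+1}$
into $G_n$ and centralizes $G_{n+1}$.  Thus $BG \map BH$ is a shape
equivalence.  However, a point of $D$ is fixed by every $G_n$ and by no
$H_n$, so it defines a section that is not extendable.
\end{remark}

\end{document}
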